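\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\g}{\mathfrak g}
\renewcommand{\u}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{A uniform construction of minimal Richardson elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup of a simple algebraic group $G$. Baur
and Goodwin showed, in good characteristic, that $P$ has a Richardson
element $x$ supported on linearly independent roots, the number of
which is the least possible, namely $\rank G-\rank C_G(x)$. Their
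proof goes type by type and relies on tables for the exceptional
groups. We give a short proof that treats all types at once, based on
the completeness of the flag variety of $P$. It also applies in bad
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, a connected reductive group $G$
over $k$ with Lie algebra $\g$, and a parabolic subgroup $P$ of $G$.
Denote by $\u$ the Lie algebra of the unipotent radical of $P$. By a
theorem of R.~W.~Richardson (\cite{Ri}), one of the $P$-orbits in $\u$
is dense. Its members are the {\em Richardson elements} for $P$. This
note is concerned with finding a Richardson element that involves as
few roots as possible.

Explicit Richardson elements were found for general linear groups by
T.~Br\"ustle, L.~Hille, C.~M.~Ringel and G.~R\"ohrle (\cite{BHRR}).
For orthogonal and symplectic groups they were found by K.~Baur
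(\cite{Ba}) in many cases, and by Baur and S.~M.~Goodwin (\cite{BG})
in general. From these constructions, unpublished tables of R.~Lawther
for the exceptional groups, and the Bala--Carter type of each
representative, Baur and Goodwin obtained the theorem below for simple
$G$ when the characteristic is zero or good
(\cite[Thm.~1.1]{BG}). They left the case of bad characteristic open.

\medskip

To state the theorem, take a maximal torus $T$ of $P$, let $\Phi(\u)$
be the set of roots of $T$ in $\u$, and choose a nonzero root vector
$e_\alpha$ for each of them. The rank of an algebraic group is the
dimension of its maximal tori, and $C_G(x)$ is the stabilizer of $x$
in $G$.

\begin{thm}\label{T:main}
In any characteristic, $P$ has a Richardson element
$$
x=\sum_{\alpha\in\Gamma}e_\alpha,
$$
where $\Gamma\sub\Phi(\u)$ is linearly independent and
$|\Gamma|=\rank G-\rank C_G(x)$. No Richardson element for $P$ is a
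linear combination of fewer root vectors.
\end{thm}

The set $\Gamma$ is given by a single rule: run through $\Phi(\u)$ in
order of height, giving each root the coefficient $0$ if this is still
compatible with being Richardson, and the coefficient $1$ otherwise.
The proof that the rule works is one induction, which uses only
textbook facts on algebraic groups. It requires no Jordan forms,
Bala--Carter theory or tables, and it applies to any module with a
dense orbit (Theorem~\ref{T:dense}).

Normalizing one coordinate at a time along a flag stable under a Borel
subgroup $B$ is an established method, used by H.~B\"urgstein and
W.~H.~Hesselink (\cite{BH}) and by Goodwin (\cite{Go1,Go2}). The
closest result to ours is due to E.~Lapid (\cite[Thm.~1.1]{La}). For a
module on which a connected {\em solvable} group has a dense orbit, he
shows that a greedy procedure finds a point of that orbit with
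independent weights and smallest support. Our analysis of a stabilizer
acting on an affine line is the one used in these papers. However, $B$
need not have a dense orbit in $\u$. For instance, if
$P\sub\SL_{12}(k)$ has three blocks of size $4$, then $B$ acts on the
$32$-dimensional space $\u/[\u,\u]$ through a group of dimension $29$.
The new point here is to aim for a $B$-orbit that is {\em closed} in
the dense $P$-orbit. The completeness of $P/B$ then gives both the
independence of $\Gamma$ and its size.

Another known instance of Theorem~\ref{T:dense} is Ringel's theorem
that exceptional representations of quivers are tree modules
(\cite{Rin}), over an algebraically closed field. For lists of
representatives of nilpotent $G$-orbits in all characteristics, see
\cite{KST}.

\medskip

Section~\ref{S:prelims} collects some standard facts, and
Theorem~\ref{T:main} is proved in Section~\ref{S:constr}. Since
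\cite{BG} also provides closed formulas for orthogonal and symplectic
groups, we give a condensed version of these in
Section~\ref{S:classical}. That section plays no part in the proof of
Theorem~\ref{T:main}.

\section{Preliminaries}\label{S:prelims}

All groups are linear algebraic groups over $k$, stabilizers are taken
reduced, and modules are rational and finite dimensional. We use the
basic theory of Borel subgroups (\cite[Ch.~6]{Sp}), in particular the
completeness of flag varieties and Borel's fixed point theorem.

\subsection{Closed subsets}

The following lemma is well known.

\begin{lem}\label{L:closed}
Let $B$ be a Borel subgroup of a connected group $H$.
\begin{enumerate}
\item[(i)] If $C$ is a closed $B$-stable subset of an $H$-variety $X$,
then $H\cdot C$ is closed in $X$.
\item[(ii)] Let $A$ be a coset of a submodule $W$ of a $B$-module $X$,
and let $K$ be the identity component of the stabilizer of $A$ in $B$.
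If $C\sub A$ is closed and $K$-stable, then $B\cdot C$ is closed in
$B\cdot A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let a group $M$ act on $X$, let $Y=M\cdot y$ be a homogeneous space,
and let $C\sub X$ be closed and stable under $C_M(y)$. The surjection
$M\times X\to Y\times X$, $(g,v)\mapsto(g\cdot y,v)$, is open by
\cite[Thm.~5.3.2(i)]{Sp}, whether or not it is separable. The closed
set $\{(g,v)\mid v\in g\cdot C\}$ is a union of its fibres, so its
image $Z$ is closed in $Y\times X$.

For (i), take $M=H$ and $Y=H/B$. Then $H\cdot C$ is the projection of
$Z$ to $X$, and $Y$ is complete. For (ii), after replacing $C$ by a
finite union of translates we may assume that it is stable under the
whole stabilizer of $A$. Take $M=B$ and $y=A\in X/W$. Then $B\cdot C$
is the preimage of $Z$ under the map $B\cdot A\to Y\times X$,
$v\mapsto(v+W,v)$.
\end{proof}

\subsection{Richardson's theorem}

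The existence of a dense $P$-orbit in $\u$ is proved in \cite{Ri} from
the finiteness of the number of nilpotent $G$-orbits, which is known
in every characteristic; see \cite[\S\S5.2, 5.11]{Ca} and \cite{HS}.
(In bad characteristic this finiteness was established case by case.
We need it only to know that Richardson elements exist.) The next
lemma is a standard companion of Richardson's theorem. We recall the
proof to show that the characteristic is irrelevant.

\begin{lem}\label{L:cent}
If $x$ is a Richardson element for $P$, then $C_P(x)$ has finite index
in $C_G(x)$.
\end{lem}

\begin{proof}
Let $Z=\{(y,gP)\in\u\times G/P\mid y\in g\cdot\u\}$. By the Bruhat
decomposition, $G/P$ is the union of the $P$-orbits of the points
$wP$, for $w$ in the Weyl group. The orbit of $wP$ has dimension
$|w\Phi(\u)\setminus\Phi(\u)|$, and the fibres of $Z$ over it have
dimension $|w\Phi(\u)\cap\Phi(\u)|$. Hence $\dim Z=\dim\u$. The fibres
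of $Z\to\u$ over the dense orbit are isomorphic to one another, so
they are finite. The fibre over $x$ contains $C_G(x)P/P$.
\end{proof}

\section{The construction}\label{S:constr}

Let $H$ be a connected group and let $V$ be an $H$-module with a
dense, hence open, orbit $\cO$. Let $B=B_uT$ be a Borel subgroup of
$H$, with unipotent radical $B_u$ and maximal torus $T$. Choose a
basis $e_1,\dots,e_n$ of $T$-eigenvectors such that each subspace
$$
V_i=\langle e_{i+1},\dots,e_n\rangle\qquad(0\le i\le n)
$$
is $B$-stable. Write $\chi_i$ for the character of $B$ on
$V_{i-1}/V_i$. We identify characters of $B$ with their restrictions
to $T$, so $\chi_i$ is the weight of $e_i$.

\begin{defn}\label{D:x}
Put $x_0=0$ and, for $i=1,\dots,n$,
$$
x_i=\begin{cases}
x_{i-1}&\text{if $x_{i-1}+V_i$ meets $\cO$,}\\
x_{i-1}+e_i&\text{otherwise.}
\end{cases}
$$
Let $I$ be the set of $i$ for which the second alternative holds, and
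let $x=x_n=\sum_{i\in I}e_i$.
\end{defn}

\begin{exmp}
Let $\GL_2(k)$ act on binary cubic forms, with ordered basis
$X^3$, $X^2Y$, $XY^2$, $Y^3$. The dense orbit consists of the forms
without a repeated factor. The rule gives $X^2Y+XY^2$ in
characteristic $2$, and $X^2Y+Y^3$ otherwise.
\end{exmp}

\begin{thm}\label{T:dense}
The vector $x$ lies in $\cO$, the weights $\chi_i$ for $i\in I$ are
linearly independent, and $|I|=\rank H-\rank C_H(x)$. Every element of
$\cO$ has at least $|I|$ nonzero coordinates.
\end{thm}

\begin{proof}
Let $A_i=x_i+V_i$ and let $K_i$ be the identity component of the
stabilizer of $A_i$ in $B$. As $A_{i-1}=A_i+V_{i-1}$, we have
$K_i\sub K_{i-1}$. We prove by induction on $i$ that
\begin{enumerate}
\item[(a)] $\cO\cap B\cdot A_i$ is nonempty and closed in $\cO$;
\item[(b)] the $\chi_j$ with $j\in I$ and $j\le i$ are linearly
independent, and are trivial on $K_i$.
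\end{enumerate}
Both statements are clear for $i=0$. Assume them for $i-1$, and write
$A=A_{i-1}$ and $K=K_{i-1}$.

Let $f:A\to k$ be the $i$th coordinate. Its fibres are cosets of
$V_i$, so $K$ permutes them. The resulting action on the line $k$ is
$$
g\cdot t=\chi_i(g)t+f(g\cdot x_{i-1}).
$$
The set $\Omega=f(\cO\cap A)$ is open and $K$-stable, and it is
nonempty by (a). By definition, $i\in I$ if and only if
$0\notin\Omega$.

Let $S$ be the largest subtorus of $T$ on which the $\chi_j$ with
$j\in I$ and $j<i$ are trivial. It fixes $x_{i-1}$, so it lies in $K$
and fixes $0\in k$. By (b), the projection $B\to T$ maps $K$ into $S$,
so $K=(K\cap B_u)S$. Since $K\cap B_u$ acts on the line by
translations, $K\cdot0$ is a closed subgroup of $(k,+)$. It is
connected, so it is $k$ or $\{0\}$. This leaves three possibilities.

\smallskip
{\em Case 1.} $K\cdot0=k$.
Then $\Omega=k$, so $i\notin I$ and (b) persists. Also $A_i=f^{-1}(0)$
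and $K\cdot A_i=A$. Thus $B\cdot A_i=B\cdot A$, and (a) persists.

\smallskip
{\em Case 2.} $K$ fixes $0$ and $0\in\Omega$.
Again $i\notin I$ and (b) persists. The set $A_i=f^{-1}(0)$ meets
$\cO$ and is $K$-stable. By Lemma~\ref{L:closed}(ii), $B\cdot A_i$ is
closed in $B\cdot A$, which gives (a).

\smallskip
{\em Case 3.} $K$ fixes $0$ and $0\notin\Omega$.
Now $i\in I$, $A_i=f^{-1}(1)$, and $K$ acts on the line by
multiplication by $\chi_i$. We claim that $\chi_i$ is nontrivial on
$K$.

Suppose not, and let $H$ act on $V\times k$ through the first factor
only. Then the graph $C\sub A\times k$ of $f$ is closed and
$K$-stable, so $B\cdot C$ is closed in $(B\cdot A)\times k$ by
Lemma~\ref{L:closed}(ii). By (a) for $i-1$, the set
$C'=(B\cdot C)\cap(\cO\times k)$ is therefore closed in $\cO\times k$.
By Lemma~\ref{L:closed}(i), so is $H\cdot C'$. But $H$ is transitive
on $\cO$, so
$$
H\cdot C'=\cO\times\Omega.
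$$
Thus the nonempty open set $\Omega$ is closed in $k$. This contradicts
$0\notin\Omega$ and proves the claim.

As $K$ is connected, it follows that $\chi_i(K)=k^\times$. Hence
$\cO\cap A\sub f^{-1}(k^\times)=K\cdot A_i$, so
$\cO\cap B\cdot A_i=\cO\cap B\cdot A$ and (a) holds. The earlier
characters in (b) are trivial on $K$ while no nonzero multiple of
$\chi_i$ is, so independence is preserved. Finally, $K_i$ fixes
$1\in k$, so $\chi_i$ is trivial on $K_i$. This gives (b) and
completes the induction.

\smallskip
Since $A_n=\{x\}$, we have shown that $x\in\cO$, that its weights are
independent, and that $B\cdot x$ is closed in $\cO$. Consequently
$$
\{gB\in H/B\mid g^{-1}\cdot x\in B\cdot x\}=C_H(x)B/B
$$
is closed in $H/B$. A maximal torus $D$ of $C_H(x)$ has a fixed point
$gB$ on this complete variety, with $g\in C_H(x)$. The torus
$g^{-1}Dg$ lies in $B$ and fixes $x$, so it lies in $K_n$. It projects
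injectively to $T$, and by (b) its image is killed by $|I|$
independent characters. Hence
$$
|I|\le\rank H-\rank C_H(x).
$$
On the other hand, if $y\in\cO$ has $r$ nonzero coordinates, then it
is fixed by a subtorus of $T$ of codimension at most $r$. As $C_H(y)$
is conjugate to $C_H(x)$, we obtain $r\ge\rank H-\rank C_H(x)$. Taking
$y=x$ gives the formula for $|I|$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose a Borel subgroup $B$ with $T\sub B\sub P$, and list $\Phi(\u)$
as $\alpha_1,\dots,\alpha_n$ in order of nondecreasing height. With
$e_i=e_{\alpha_i}$, the subspaces $V_i$ are $B$-stable. Apply
Theorem~\ref{T:dense} to $H=P$ and $V=\u$, and put
$\Gamma=\{\alpha_i\mid i\in I\}$. We have $\rank P=\rank G$, and
$\rank C_P(x)=\rank C_G(x)$ by Lemma~\ref{L:cent}.
\end{proof}

\section{Orthogonal and symplectic groups}\label{S:classical}

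Now suppose that the characteristic is not $2$ and that $G$ is
$\SO(E)$ or $\Sp(E)$. We write down in closed form an element with the
properties in Theorem~\ref{T:main}, as is done in
\cite[\S\S3, 4]{BG}. The idea of assembling it from pieces with two
rows comes from that paper. The simplification is that a chain with at
most one extra root replaces the separate families of two-row diagrams
used there. The Jordan type that appears is well known; see \cite{He}.

There is a $T$-stable grading $E=\bigoplus_{i\in\mathbb Z}E_i$, with
$E_i\perp E_j$ unless $i+j=0$, such that $\u$ consists of the $y\in\g$
mapping each $F_i=\bigoplus_{j\le i}E_j$ into $F_{i-1}$. Fix a
homogeneous basis of $T$-eigenvectors made up of hyperbolic pairs and,
if $\dim E$ is odd, a vector $v_0\in E_0$ with $(v_0,v_0)=1$. Put
$d_i=\dim E_i$. The {\em rows} are the sets $R_j=\{i\mid d_i\ge j\}$
for $j\ge1$. They are nested and symmetric about $0$, and their sizes
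$\mu_j$ form a partition $\mu$ of $\dim E$. The size $\mu_j$ is odd
exactly when $j\le d_0$.

Call an integer {\em free} if it is odd and $G$ is orthogonal, or if
it is even and $G$ is symplectic. Otherwise call it {\em constrained}.
We use three facts from \cite[\S\S1.4, 1.6, 3.8]{Ja}. A nilpotent
element of $\g$ is determined up to isometry by its Jordan type. Each
constrained block size occurs an even number of times. If there are
$m_r$ blocks of size $r$, then the centralizer has rank
$\sum_r\lfloor m_r/2\rfloor$.

\subsection{Two rows}\label{ss:two}

Let $R\supseteq R'$ be rows whose sizes $\rho>0$ and $\sigma\ge0$ have
the same parity, and put $m=(\rho+\sigma)/2$. List the positive
elements of $R$ and the nonpositive elements of $R'$ as
$i_1>\dots>i_m$. Take distinct hyperbolic pairs $a_t\in E_{i_t}$,
$b_t\in E_{-i_t}$ from the basis, scaled so that $(a_t,b_t)=1$. This
uses one vector of $E_i$ for each of the two rows that contains $i$.
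In the formulas below, basis vectors whose image is not given are sent
to $0$. Define
$$
z:\quad a_t\mapsto a_{t+1},\quad b_{t+1}\mapsto-b_t\qquad(1\le t<m).
$$
Let $\ell$ be the largest free integer not exceeding $\rho$. If
$\ell\le m$, we attach $z$ to the pair of rows. If $\ell>m$, we attach
$z+y$, where $q=\lfloor\ell/2\rfloor$ and
$$
y:\ \begin{cases}
a_q\mapsto b_q&\text{if $G$ is symplectic,}\\
a_q\mapsto b_{q+1},\quad a_{q+1}\mapsto-b_q&\text{if $G$ is orthogonal.}
\end{cases}
$$
Here $i_q>0$, and $i_{q+1}\ge0$ in the orthogonal case, so $y$ lies in
$\u$, as does $z$. If $\varepsilon_t$ is the weight of $a_t$, then $z$
involves the roots $\varepsilon_{t+1}-\varepsilon_t$, and $y$ is a
root vector for $-2\varepsilon_q$ or
$-\varepsilon_q-\varepsilon_{q+1}$. These roots are independent.

On the span of the $a_t$ and $b_t$, the map $z$ has Jordan type
$(m,m)$. Suppose that $\ell>m$. Then $z+y$ has at most two blocks on
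this space, since it has one on the span of the $b_t$ and one on the
quotient. The identity $(z+y)^r=z^r+\sum_{u+v=r-1}z^uyz^v$ shows that
$(z+y)^\ell=0$ and that $(z+y)^{\ell-1}a_1$ is $\pm b_1$ or $\pm2b_1$.
So the type is $(\ell,2m-\ell)$. In all cases, therefore, the attached
element has type
\begin{equation}\label{e:type}
(\rho-1,\sigma+1)\ \text{ if $\rho$ is constrained and $\rho>\sigma$},
\qquad(\rho,\sigma)\ \text{ otherwise}.
\end{equation}
It involves $m-1$ roots if these two numbers are equal, and $m$ roots
if not.

If $\dim E$ is odd we also need an element for a single row of size
$2m+1$. Let $i_1>\dots>i_m$ be its positive elements, define $z$ as
above, and, if $m>0$, add the root vector
$a_m\mapsto v_0\mapsto-b_m$. This gives one block of size $2m+1$,
using $m$ independent roots.

\subsection{General case}

\begin{defn}\label{D:classical}
Pair the nonempty rows of constrained size consecutively, starting
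from the largest. Pair the nonempty rows of free size by matching
equal rows for as long as possible, and the others arbitrarily. A
leftover row of even size is paired with the first empty row. A row of
odd size is left over only if $\dim E$ is odd, and it stays single.
Let $x\in\u$ be the sum of the elements attached to these pairs and
this row in \S\ref{ss:two}, formed on disjoint parts of the basis.
\end{defn}

\begin{exmp}
For $(d_{-2},\dots,d_2)=(3,4,2,4,3)$ we have $\mu=(5,5,4,2)$. In
$\SO_{16}(k)$ the element $x$ has type $(5,5,3,3)$ and involves six
roots. In $\Sp_{16}(k)$ it has type $(5,5,4,2)$ and involves seven.
\end{exmp}

\begin{thm}
The element $x$ of Definition~\ref{D:classical} is Richardson for $P$.
It is supported on $\rank G-\rank C_G(x)$ linearly independent roots.
\end{thm}

\begin{proof}
Call $j$ a {\em jump} if $R_j$ is paired with $R_{j+1}$, their sizes
are constrained, and $\mu_j>\mu_{j+1}$. By \eqref{e:type}, the Jordan
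type $\lambda$ of $x$ arises from $\mu$ on replacing
$(\mu_j,\mu_{j+1})$ by $(\mu_j-1,\mu_{j+1}+1)$ at each jump. So the
$j$th partial sum of $\lambda$ is one less than that of $\mu$ if $j$
is a jump, and equal to it otherwise.

Let $e$ be a Richardson element, of Jordan type $\nu$. Since
$x\in\overline{P\cdot e}$, each power of $x$ has rank at most that of
the same power of $e$. That is, $\lambda\le\nu$ in the dominance
order.

For the reverse inequality, let $M\sub E$ be the sum of the $j$
largest Jordan blocks of $e$. Every $k[e]$-submodule of $M$ can be
generated by $j$ elements, and $e$ kills
$(M\cap F_i)/(M\cap F_{i-1})$. So this quotient has dimension at most
$\min(j,d_i)$, and summing over $i$ gives
\begin{equation}\label{e:dom}
\nu_1+\dots+\nu_j\le\mu_1+\dots+\mu_j.
\end{equation}
Suppose that equality holds at a jump $j$. Then \eqref{e:dom} for
$j-1$ and $j+1$ gives $\nu_j\ge\mu_j>\mu_{j+1}\ge\nu_{j+1}$. Hence an
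even number of $\nu_1,\dots,\nu_j$ are constrained, whereas an odd
number of $\mu_1,\dots,\mu_j$ are. The two sides of \eqref{e:dom} then
differ in parity, a contradiction. Thus $\nu\le\lambda$.

It follows that $x$ and $e$ are conjugate under an isometry. By
Lemma~\ref{L:cent},
$$
\dim C_P(x)\le\dim C_G(x)=\dim C_G(e)=\dim C_P(e),
$$
so $P\cdot x$ is dense in $\u$.

The roots involved in $x$ are independent, because different pieces
use different hyperbolic pairs. There are $\rank G-c$ of them, where
$c$ counts the pairs of rows that give two equal blocks. The sizes of
the remaining blocks are distinct free parts of $\mu$ together with,
for certain jumps $j$, two different integers strictly between
$\mu_{j+1}$ and $\mu_j$. These sizes are all distinct, so
$c=\rank C_G(x)$.
\end{proof}

\end{document}
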